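\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Optimal block-encodings and query complexity for linear systems with displacement structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toeplitz and Hankel matrices and their generalizations are dense but have short descriptions. Wan et al.\ block-encoded them with a scaling factor $\chi$ proportional to the $l_1$-norm of their displacement, and derived linear system solvers in a QRAM model and in a black-box model. We improve the results in both models. With QRAM, every $n\times n$ matrix $M$ of displacement rank $r$ has a block-encoding of relative error $\epsilon$ with the optimal scaling factor $\|M\|$. It uses $O(nr)$ words of memory and $O(\sqrt r\polylog(n/\epsilon))$ gates. In the black-box model, a Toeplitz system with condition number $\kappa$ can be solved to trace distance $\epsilon$ with $O(\min\{n,\sqrt{n\chi\kappa\log(1/\epsilon)}\})$ queries. We prove a matching lower bound whenever $\chi=O(1+\kappa/\log n)$, which includes the Wiener class. For that class the dependence on $\kappa$ is quadratically better than that of Wan et al.\ and of the recent optimal solvers for general sparse matrices. Both results apply to the linear prediction of time series.
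\end{abstract}
\maketitle

\section{Introduction}

A quantum linear system solver prepares a state proportional to the solution of $Mx=b$ \cite{HHL}. The best solvers read $M$ through a block-encoding, a unitary that contains $M/\alpha$ as a submatrix, and their cost is linear in the scaling factor $\alpha$ \cite{GSLW,CGJ,Costa}. For a dense matrix, the main difficulty is to make $\alpha$ small while keeping the unitary cheap.

Matrices with displacement structures are among the most common dense matrices in signal processing and numerical analysis \cite{KS,Pan}. Early quantum algorithms treated circulant and Toeplitz matrices case by case \cite{MW,ZW,Wan18}. Wan et al.\ \cite{Wan} unified these cases by writing the matrix as a linear combination of unitaries (LCU) built from shifts. Their scaling factor $\chi$ is half the entrywise $l_1$-norm of the displacement. For a Toeplitz matrix of norm at most one and condition number $\kappa$, their solver costs $\widetilde O(\kappa\chi)$ gates with a QRAM of size $O(n)$, or $\widetilde O(\kappa\sqrt{\chi n})$ queries to a black box for the entries. Here $\widetilde O$ hides polylogarithmic factors.

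There has been progress in both settings since then. Block-encodings are known for further patterns of entries \cite{SCC}, for hierarchical matrices \cite{NKL,TL} and for nonuniform Fourier transforms \cite{AKY,GK}. In the black-box model, Bravo-Prieto, Harrow and Kothari \cite{BHK} and Berry et al.\ \cite{BRSL} sharpened a result of Low \cite{Low}: any $d$-sparse system can be solved with $O(\kappa\sqrt d\log(1/\epsilon))$ queries. This is optimal for general sparse matrices \cite{BHK,Patel}. With $d=n$ it supersedes the black-box bound of Ref.~\cite{Wan} for Toeplitz systems without using the structure at all.

Two questions remain. Can the scaling factor be lowered to the spectral norm for every matrix of low displacement rank, without increasing the memory? And does Toeplitz structure allow fewer queries than the optimal general solver makes? We answer both positively.

\begin{itemize}
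\item[1)] We decompose any matrix of displacement rank $r$ into products of simple contractions, with total weight $O(\|M\|\log n)$. We also dilate it to an isometry of the same displacement rank. Together these give a block-encoding with scaling factor exactly $\|M\|$, memory $O(nr)$ and $\widetilde O(\sqrt r)$ gates (Theorem~\ref{thm:be}). Already for $r=2$, the scaling factor of Ref.~\cite{Wan} can be $\Omega(n)$ times larger.

\item[2)] We solve Toeplitz and Hankel systems with $O(\sqrt{n\chi\kappa\log(1/\epsilon)})$ black-box queries (Theorem~\ref{thm:upper}). The algorithm brings Hamoudi's method for preparing many copies of a state \cite{Hamoudi} into the LCU circuit. For bounded $\chi$ and fixed $\epsilon$, the query count is sublinear for all $\kappa=o(n)$. The earlier bounds are sublinear only for $\kappa=o(\sqrt n)$.

\item[3)] We prove that the smaller of this bound and $n$ is optimal, jointly in $n$, $\chi$, $\kappa$ and $\epsilon$, when $\chi=O(1+\kappa/\log n)$. The lower bound holds even for circulant matrices (Theorem~\ref{thm:lower}).
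\end{itemize}

\section{Preliminaries}

Throughout, $n\ge4$ is a power of two, $0<\epsilon\le1/2$, $\log$ has base two, and $\|\cdot\|$ is the spectral norm. A contraction is a matrix of norm at most one.

\subsection{Matrices with displacement structure}

Let $Z_{\pm1}$ be the unitaries with $Z_{\pm1}\ket k=\ket{k+1}$ for $k<n-1$ and $Z_{\pm1}\ket{n-1}=\pm\ket0$.

\begin{definition}
A matrix $M\in\mathbb C^{n\times n}$ has displacement rank at most $r$ if its displacement $AM-MZ_{-1}$ equals $G_0H_0^\dagger$ for some generators $G_0,H_0\in\mathbb C^{n\times r}$. Here $A$ is $Z_1$ (Toeplitz-like case), $Z_1^T$ (Hankel-like case) or a diagonal unitary (Vandermonde-like case).
\end{definition}

Toeplitz and Hankel matrices have $r\le2$. A Vandermonde matrix with nodes on the unit circle has $r\le1$. Reference~\cite{Wan} uses ``Toeplitz-like'' for a different class, in which the displacement is sparse; Remark~3 treats that class.

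For a Toeplitz matrix $T=(t_{i-k})$, the decomposition of Ref.~\cite{Wan} is
\begin{equation}\label{eq:lcu}
T=t_0I+\sum_{j=1}^{n-1}\Big(\frac{t_j+t_{j-n}}2Z_1^j+\frac{t_j-t_{j-n}}2Z_{-1}^j\Big).
\end{equation}
Let $\chi(T)$ be the sum of the moduli of these coefficients. It lies between $\frac12\sum_j|t_j|$ and $\sum_j|t_j|$. It is therefore bounded in the Wiener class, where $(t_j)$ is absolutely summable. For a circulant matrix it is the $l_1$-norm of the first column.

\subsection{Block-encodings}

\begin{definition}
A unitary $U$ is an $(\alpha;a;\delta)$-block-encoding of $M$ if
$\|M-\alpha(\bra0^{\otimes a}\otimes I)U(\ket0^{\otimes a}\otimes I)\|\le\delta$.
\end{definition}

Necessarily $\alpha\ge\|M\|-\delta$. Rectangular matrices are padded with zeros. We use the standard rules \cite{GSLW}: scaling factors multiply in a product, add with the moduli of the coefficients in a linear combination, and can be increased at will. We also need two tools.

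\begin{lemma}[Robust oblivious amplitude amplification \cite{GSLW}]\label{lem:oaa}
Let $U$ be a unitary, let $\Pi,\Pi'$ be projectors, and let $V$ be an isometry from the range of $\Pi$ into that of $\Pi'$. Suppose that $\|\Pi'U\Pi-\sin(\frac\pi{2\nu})V\Pi\|\le\delta$ with $\nu$ odd. Then $\nu$ uses of $U$ and $U^\dagger$, interleaved with reflections about $\Pi$ and $\Pi'$, give a unitary $\widetilde U$ with $\|\Pi'\widetilde U\Pi-V\Pi\|=O(\nu\delta)$.
\end{lemma}

To \emph{solve} $Mx=b$ with error $\epsilon$ means to output a state, possibly mixed, within trace distance $\epsilon$ of $\ket x=M^{-1}\ket b/\|M^{-1}\ket b\|$. Costs are worst-case unless we say otherwise.

\begin{lemma}\label{lem:solver}
Given a $(1;a;0)$-block-encoding of a matrix $B$ with $\|B^{-1}\|\le\kappa'$ and a unitary preparing $\ket b$, one can solve $Bx=b$ with error $\epsilon$ using each of them $O(\kappa'\log(1/\epsilon))$ times.
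\end{lemma}

This is the theorem of Costa et al.\ \cite{Costa}, except that their algorithm may report failure with probability up to $1/2$. Appendix~\ref{app:upper} removes that possibility.

\subsection{The data access models}

In the \emph{black-box model} a query maps $\ket{i,k}\ket y$ to $\ket{i,k}\ket{y\oplus M_{ik}}$, with the entry represented exactly. Every query is counted, including those made in preprocessing.

In the \emph{QRAM model} a classical computation first turns $M$ into a table of words of $O(\log(n/\epsilon))$ bits. The circuit reads the table in superposition, and one read counts as one gate. As in Ref.~\cite{Wan}, the table holds quantities derived from $M$. We report the cost of building it in arithmetic operations, charging $O(n^3)$ for an eigendecomposition. A table with $O(N)$ angles and phases suffices to prepare any $N$-dimensional state to error $\epsilon$ with $\polylog(N/\epsilon)$ gates \cite{GR,KP}.

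\section{Methods and results}

\subsection{Decomposition and dilation of structured matrices}

We start with the classical passage to Cauchy-like form \cite{GKO}. Put $\zeta_j=e^{i\pi(2j+1)/n}$, $Y=\diag(\zeta_0,\dots,\zeta_{n-1})$ and $F'_{kj}=\zeta_j^{-k}/\sqrt n$. Then $Z_{-1}=F'YF'^\dagger$, and $F'$ is a quantum Fourier transform followed by $\log n$ phase gates. Likewise $A=FXF^\dagger$, where $X$ is a diagonal unitary and $F$ is a Fourier transform or the identity. The matrix $C=F^\dagger MF'$ satisfies
\begin{equation}\label{eq:cauchy}
XC-CY=GH^\dagger
\end{equation}
with $G=F^\dagger G_0$ and $H=F'^\dagger H_0$.

\begin{definition}
A matrix $C\in\mathbb C^{m\times n}$ is $r$-Cauchy-like if Eq.~\eqref{eq:cauchy} holds for some diagonal unitary $X=\diag(\xi_i)$ and some $G,H$ with $r$ columns. A matrix is $r$-thin if it vanishes outside $\bigcup_tI_t\times J_t$, where the row sets $I_t$ are disjoint, the column sets $J_t$ are disjoint, and $|J_t|\le r$. The size of a matrix is the larger of its two dimensions.
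\end{definition}

The nodes $\xi_i$ may cluster, repeat or coincide with the $\zeta_j$. We need this freedom for the dilation below.

\begin{theorem}\label{thm:dec}
Let $C\in\mathbb C^{m\times n}$ be $r$-Cauchy-like, with $m\le2n$ and $\|C\|\le\mu$. Suppose that $r\le n/4$ is a power of two, and put $L=\log(n/r)$. Then
\begin{equation}\label{eq:dec}
C=\mu\sum_{\delta=-1}^{1}S_\delta+4\mu\sum_{\ell=2}^{L}\sum_{\delta\in\Delta_\ell}\sum_{p=0}^{\infty}2^{-p}\,D_{\ell\delta}^{\,p+1}\,(W_L\cdots W_\ell)\,\Gamma_{\ell\delta}\,(W'_L\cdots W'_\ell)^\dagger\,(D'_\ell)^p ,
\end{equation}
where $|\Delta_\ell|\le4$ and the following hold.

(i) The matrices $S_\delta,W_\ell,W'_\ell,\Gamma_{\ell\delta}$ are $r$-thin contractions, and their sizes sum to $O(n)$.

(ii) The matrices $D_{\ell\delta}$ and $D'_\ell$ are diagonal contractions, given explicitly in terms of the nodes by Eq.~\eqref{eq:D}.
\end{theorem}
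\emph{Proof.} See Appendix~\ref{app:dec}.

The partition behind Eq.~\eqref{eq:dec} is that of the fast multipole method \cite{FMM}. Related partitions are used in fast classical Toeplitz solvers \cite{MRT,CGSXZ}. What matters here is that every factor is a contraction and that the weights sum to at most $32\mu\log n$, however large the generators are.

To remove the factor $32\log n$ we use Lemma~\ref{lem:oaa}, which applies only to isometries. The next lemma supplies an isometry with the same structure. Its proof is a ``lurking isometry'' argument, a standard device in interpolation theory \cite{AM}.

\begin{lemma}\label{lem:dil}
For every $r$-Cauchy-like contraction $C\in\mathbb C^{n\times n}$ there is a $C'\in\mathbb C^{n\times n}$ such that $V=\binom{C}{C'}$ is an $r$-Cauchy-like isometry.
\end{lemma}
\begin{proof}
Let $N=(I-C^\dagger C)^{1/2}$ and $\mathcal K=\ker(XC-CY)$, so that $\dim\mathcal K\ge n-r$. Since $X$ and $Y$ are unitary, every $v\in\mathcal K$ satisfies
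\[
\|NYv\|^2=\|v\|^2-\|CYv\|^2=\|v\|^2-\|XCv\|^2=\|Nv\|^2 .
\]
Hence $Nv\mapsto NYv$ is a well-defined linear isometry on $N\mathcal K$. Extend it to a unitary on $\mathbb C^n$, and diagonalize that unitary as $U^\dagger X'U$. Put $C'=UN$. Then $V^\dagger V=C^\dagger C+N^2=I$, and $X'C'v=C'Yv$ for $v\in\mathcal K$. Thus $(X\oplus X')V-VY$ vanishes on $\mathcal K$ and has rank at most $r$.
\end{proof}

\subsection{Block-encodings with the optimal scaling factor}

A product in Eq.~\eqref{eq:dec} has up to $O(\log n)$ factors, so even a constant loss per factor would cost a power of $n$. Thin contractions can be encoded with no loss.

\begin{lemma}\label{lem:thin}
An $r$-thin contraction of size $N$ has a $(1;\polylog(N/\epsilon);\epsilon)$-block-encoding with $O(\sqrt r\polylog(N/\epsilon))$ gates. Its table has $O(Nr)$ words and is built in $O(Nr^2)$ operations.
\end{lemma}
\emph{Proof.} See Appendix~\ref{app:be}.

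For a single $r\times r$ unitary, a cost of order $\sqrt r$ is known \cite{Rosenthal,BHK}. Lemma~\ref{lem:thin} is the version for many rectangular blocks at once. Our first main result follows.

\begin{theorem}\label{thm:be}
Let $M\in\mathbb C^{n\times n}$ be nonzero with displacement rank at most $r$. In the QRAM model, $M$ has an $(\alpha;\polylog(n/\epsilon);\epsilon\alpha)$-block-encoding with $O(\sqrt r\polylog(n/\epsilon))$ gates and a table of $O(nr)$ words, for each of the following values of $\alpha$.

(i) $\alpha=32\mu\log n$, for any given $\mu\ge\|M\|$. The table is built from the generators in $O(nr(r+\log n))$ operations if $A$ and $Z_{-1}$ share no eigenvalue. This always holds in the Toeplitz-like and Hankel-like cases.

(ii) $\alpha=\|M\|$. The table is built from $M$ in $O(n^3)$ operations.
\end{theorem}
\emph{Proof.} See Appendix~\ref{app:be}.

\textbf{Remark 1.} For $2\le r\le n$ the memory is optimal up to the word length. Any matrix supported on the first $r-1$ columns has displacement rank at most $r$. By a volume argument, $2^{2n(r-1)}$ such contractions can be chosen at mutual distance at least $1/2$. Encodings with error below $1/4$ therefore need $\Omega(nr)$ bits to describe.

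\textbf{Remark 2.} The gain can be a factor of order $n$. Let $U$ be the unitary circulant with first column $(e^{i\pi j^2/n}/\sqrt n)_j$. Let $u$ be the uniform unit vector, and let $v$ be a column of $F'$ whose eigenvalue $\zeta$ is closest to $-1$. The matrix $M=U+\frac12uv^\dagger$ has singular values in $[\frac12,\frac32]$. Its displacement is $U(Z_1-Z_{-1})+\frac12(1-\zeta)uv^\dagger$, of rank at most two. We have $|u^\dagger v|=2/(n|1-\zeta|)=O(1/n)$. If $M=\sum_jP_jP'_j$, with $P_j$ a polynomial in $Z_1$ and $P'_j$ a polynomial in $Z_{-1}$, then
\[
\tfrac12-O(1/n)\le|u^\dagger Mv|\le|u^\dagger v|\sum_j\|P_j\|\,\|P'_j\| .
\]
So the decomposition of Ref.~\cite{Wan} has scaling factor $\Omega(n)$, even if its circulant and skew-circulant factors are encoded optimally. Entrywise encodings \cite{CGJ,KP} have scaling factor at least the norm of $(|M_{ik}|)$, which is $\Theta(\sqrt n)$. Theorem~\ref{thm:be} gives at most $3/2$.

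\subsection{Quantum algorithms for linear systems and their optimality}

Assume now that $\|M\|\le1$ and $\|M^{-1}\|\le\kappa$ with $\kappa$ known, and write
\[
K=\kappa\ln(1/\epsilon).
\]
In the QRAM model the parameter $\chi$ disappears.

\begin{corollary}\label{cor:qram}
If $M$ has displacement rank at most $r$, then $Mx=b$ can be solved with error $\epsilon$, using a table of $O(nr)$ words that does not depend on $b$, in either of two ways.

(i) With the preprocessing of Theorem~\ref{thm:be}(i), the cost is $O(K\log n)$ preparations of $\ket b$ and $\widetilde O(\kappa\sqrt r)$ gates.

(ii) With $O(n^3)$ preprocessing, the expected cost is $O(\kappa_b)$ preparations of $\ket b$ and $\widetilde O(\kappa_b\sqrt r)$ gates, where $\kappa_b=\|M^{-1}\|/\|M^{-1}\ket b\|\le\kappa$.
\end{corollary}
\emph{Proof.} See Appendix~\ref{app:be}.

In the black-box model, Ref.~\cite{Wan} pays for a full black-box state preparation each time the block-encoding is called. Following Hamoudi \cite{Hamoudi}, we locate the large coefficients once, which makes every later preparation cheaper. We need a unitary version of his procedure that is exact even though the normalization is unknown.

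\begin{lemma}\label{lem:prep}
Let $w\in\mathbb C^m$ be nonzero and given by a black box, with $\|w\|_1\le\chi$, and let $1\le k\le m$ be an integer. After a setup that makes $O(\sqrt{mk})$ queries and never fails, one can implement with $O(\sqrt{m/k})$ queries a unitary
\[
\ket0\ket0\mapsto\beta\sum_j\sqrt{|w_j|}\,\ket j\ket0+\ket{\perp}\ket1 .
\]
Here $\beta\ge1/\sqrt\chi$ and $\ket\perp$ is an unnormalized vector. In particular, $\ket\perp=0$ if $\|w\|_1=\chi$.
\end{lemma}
\emph{Proof.} See Appendix~\ref{app:upper}.

The unknown number $\beta$ rescales the whole encoded matrix. It does not affect the normalized solution, so it never has to be estimated.

\begin{theorem}\label{thm:upper}
Let $T$ be an $n\times n$ Toeplitz matrix given by a black box, with
\begin{equation}\label{eq:promise}
\|T\|\le1,\qquad\|T^{-1}\|\le\kappa,\qquad\chi(T)\le\chi
\end{equation}
for known $\kappa,\chi\ge1$. Then $Tx=b$ can be solved with error $\epsilon$ using
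\[
O\big(\min\{n,\sqrt{n\chi K}\}\big)
\]
queries and $O(\chi K)$ preparations of $\ket b$. If $b$ is a unit vector given by a black box for its entries, the same bound covers the queries to $b$. For $\chi K\le n$ the algorithm uses $\widetilde O(\sqrt{n\chi K})$ gates, given a QRAM of $O(\chi K)$ words that it fills itself.
\end{theorem}
\emph{Proof.} See Appendix~\ref{app:upper}.

\textbf{Remark 3.} Reversing the rows turns a Hankel system into a Toeplitz system, so the theorem covers it too. More generally, the proof applies to any LCU with $m$ terms and weight at most $\chi$ whose coefficients and controlled unitaries cost $O(1)$ queries. For the matrices with $d$-sparse displacement in Corollary~1 of Ref.~\cite{Wan}, with the oracles assumed there, $m=O(nd)$. The query count then drops from $\widetilde O(\kappa\sqrt{nd\chi})$ to $O(\sqrt{nd\chi K})$.

\begin{theorem}\label{thm:lower}
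Let $n\ge512$, $\kappa\ge128$, $\chi\ge1$ and $\epsilon\le10^{-6}$. There is a fixed vector $b$ such that any algorithm solving $Tx=b$ with error $\epsilon$, for all circulant $T$ that satisfy Eq.~\eqref{eq:promise}, makes
\[
\Omega\big(\min\{n,\sqrt{n\chi'K}\}\big)\quad\text{queries, where}\quad\chi'=\min\Big\{\chi,\ \max\Big\{1,\frac K{\ln(n/\epsilon)}\Big\}\Big\}.
\]
\end{theorem}
\emph{Proof.} See Appendix~\ref{app:lower}.

Since $K/\ln(n/\epsilon)\ge\kappa/(1+\ln n)$, the two theorems combine as follows.

\begin{corollary}
In the parameter range of Theorem~\ref{thm:lower}, suppose that $\chi=O(1+\kappa/\log n)$. Then the query complexity of Toeplitz systems satisfying Eq.~\eqref{eq:promise} is
\[
\Theta\big(\min\{n,\sqrt{n\chi\kappa\log(1/\epsilon)}\}\big).
\]
\end{corollary}

For every $\chi$, the lower bound is within a factor $O(\sqrt{\log(n/\epsilon)})$ of $\min\{n,\sqrt{n\chi K},K\sqrt n\}$. The last term is the general bound of Refs.~\cite{BHK,BRSL}.

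\section{Application to linear prediction}

The best linear predictor of order $n$ for a stationary process solves the Wiener--Hopf equations, whose matrix is the Toeplitz matrix of autocovariances. Suppose that these are absolutely summable, as in Ref.~\cite{Wan}, and that the spectral density lies in $[1/\kappa,1]$. Then Eq.~\eqref{eq:promise} holds with $\chi$ independent of $n$. If the norm of the right-hand side is known, Theorem~\ref{thm:upper} prepares the state of predictor coefficients with $O(\sqrt{n\chi\kappa\log(1/\epsilon)})$ queries to the autocovariances. The saving of $\sqrt\kappa$ over Ref.~\cite{Wan} matters when the spectrum is sharply peaked.

When the autocovariances are unknown, one fits the predictor to samples $u(i)$ by least squares. The normal equations have the matrix $\Phi_{jk}=\sum_{i=i_0}^{i_1}u^*(i-j)u(i-k)$, and
\[
\Phi_{j+1,k+1}-\Phi_{jk}=u^*(i_0-1-j)u(i_0-1-k)-u^*(i_1-j)u(i_1-k).
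\]
Outside its first row and last column, the displacement of $\Phi$ thus has rank at most two. Hence $\Phi$ has displacement rank at most four, and so does its regularization $\Phi+\lambda I$. This displacement is dense in general, so the method of Ref.~\cite{Wan} would store $\Theta(n^2)$ coefficients. Corollary~\ref{cor:qram} needs $O(n)$ words and $\widetilde O(\kappa)$ gates, with no summability assumption.

\section{Discussion}

The closest quantum precedents for Theorem~\ref{thm:be} are the hierarchical block-encodings of Nguyen, Kiani and Lloyd \cite{NKL} and of Tang and Lai \cite{TL}. The former reach the optimal order of scaling factor for kernels with suitable decay. The latter use nested bases and linear memory, and their scaling factor is governed by the depth of the hierarchy and the scaling factors of the individual factors. In our construction the displacement equation bounds every level by $O(\|M\|)$, Lemma~\ref{lem:thin} prevents losses from accumulating, and Lemma~\ref{lem:dil} removes the loss that is left.

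For some special matrices, earlier methods were already close to the norm. A Toeplitz matrix can be embedded in a circulant and diagonalized \cite{MW}. This loses at most a logarithmic factor, and only a constant for a well-chosen extension \cite{BT}. The encoding of the nonuniform Fourier transform in Ref.~\cite{GK} also loses only a constant. In these cases our contribution is to attain the norm exactly. The polynomial gains concern general matrices of low displacement rank.

Any table that depends on all of $M$ takes $\Omega(n)$ time to build, and for fixed $r$ classical algorithms solve one system in nearly linear time \cite{Pan}. The QRAM results are therefore useful when the table is reused or when $\ket b$ is produced by a quantum computation. The black-box results assume no free preprocessing.

Three questions remain open. First, we do not know how to build the table of Theorem~\ref{thm:be}(ii) in nearly linear time. Second, the factor $\sqrt r$ comes only from Lemma~\ref{lem:thin}. Recent work on unitary synthesis \cite{OpenAI,Synth} may remove it, but we do not know whether the memory can then stay $O(nr)$. Third, Ref.~\cite{BHK} allows a solver to report failure with probability $1/2$. Our upper bounds hold under that convention. By constant repetition, so does Theorem~\ref{thm:lower} for $\epsilon\le10^{-7}$ with $K$ replaced by $\kappa$ and $\ln(n/\epsilon)$ by $\ln n$. We have proved the growth of the lower bound with $1/\epsilon$ only for solvers that must always return a state.

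\section{Conclusion}

Low displacement rank is enough for a block-encoding with the optimal scaling factor and essentially optimal memory. For Toeplitz systems in the Wiener class, the query complexity grows as the square root of the condition number until it reaches the cost of reading the input. Table~\ref{tab} compares these results with earlier ones.

\begin{table}[h]
\caption{Comparison with earlier results, where $K=\kappa\ln(1/\epsilon)$. The query bounds are capped at $O(n)$.}\label{tab}
\begin{tabular}{|l|c|c|c|}
\hline
Quantity & Ref.~\cite{Wan} & Refs.~\cite{BHK,BRSL} & This work\\
\hline
Scaling factor (QRAM) & $\chi$ & -- & $\|M\|$\\
Memory, displacement rank $r$ & up to $\widetilde O(n^2)$ & -- & $O(nr)$\\
Solver gates (QRAM) & $\widetilde O(\kappa\chi)$ & -- & $\widetilde O(\kappa\sqrt r)$\\
Queries, Toeplitz & $\widetilde O(\kappa\sqrt{n\chi})$ & $O(K\sqrt n)$ & $O(\sqrt{n\chi K})$\\
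Queries, Wiener class & $\widetilde O(\kappa\sqrt n)$ & $O(K\sqrt n)$ & $\Theta(\sqrt{nK})$\\
\hline
\end{tabular}
\end{table}

\appendix

\section{Proof of Theorem \ref{thm:dec}}\label{app:dec}

\emph{Partition.} At level $\ell\in\{1,\dots,L\}$ put $h=2\pi/2^\ell$, and divide the unit circle into the arcs $\{e^{i\theta}:sh\le\theta<(s+1)h\}$, $s\in\mathbb Z_{2^\ell}$. Let $c_{\ell,s}$ be the midpoint of arc $s$. Let $I_{\ell,s}$ and $J_{\ell,s}$ be the sets of rows and columns whose nodes lie in that arc. Note that $|J_{L,s}|=r$.

Call two arcs of one level neighbors if their indices differ by $0$ or $\pm1$ modulo $2^\ell$. All arcs of level one are neighbors, and the parents of neighbors are neighbors. Call a pair of arcs admissible if they are not neighbors but their parents are. Then for each entry $(i,j)$ exactly one of two things happens. Either $\xi_i$ and $\zeta_j$ lie in neighboring arcs of level $L$, or they lie in an admissible pair at a unique level $\ell\ge2$.

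The entries of the first kind form $\mu(S_{-1}+S_0+S_1)$, where $\mu S_\delta$ keeps the blocks $I_{L,t+\delta}\times J_{L,t}$ of $C$. Each $S_\delta$ is a direct sum of submatrices of $C/\mu$, so it is an $r$-thin contraction.

An admissible pair $(s,t)$ has $s-t\in\Delta_\ell$, where $\Delta_\ell$ consists of the residues of $\pm2,\pm3$ modulo $2^\ell$ other than $0,\pm1$.

\emph{One admissible block.} For $\delta\in\Delta_\ell$ define the diagonal matrices
\begin{equation}\label{eq:D}
(D_{\ell\delta})_{ii}=\frac h{\xi_i-c_{\ell,t}}\quad(i\in I_{\ell,t+\delta}),\qquad
(D'_\ell)_{jj}=\frac{2(\zeta_j-c_{\ell,t})}h\quad(j\in J_{\ell,t}).
\end{equation}
Fix $t$ and abbreviate $I=I_{\ell,t+\delta}$, $J=J_{\ell,t}$ and $c=c_{\ell,t}$. Since $h\le\pi/2$, all $i\in I$ and $j\in J$ satisfy
\[
|\zeta_j-c|\le h/2,\qquad h\le2\sin(3h/4)\le|\xi_i-c|\le7h/2 .
\]
So both matrices in Eq.~\eqref{eq:D} are contractions. Let $D$ and $D'$ be their restrictions to $I$ and $J$, and let $G_I$ and $H_J$ be the corresponding rows of $G$ and $H$. Restricting Eq.~\eqref{eq:cauchy} gives
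\begin{equation}\label{eq:E}
E:=G_IH_J^\dagger=(X_I-c)C_{IJ}-C_{IJ}(Y_J-c),\qquad\text{so}\qquad\|E\|\le4h\mu .
\end{equation}
Multiplying by $(X_I-c)^{-1}$ yields $C_{IJ}=DE/h+\frac12DC_{IJ}D'$. Iterating,
\begin{equation}\label{eq:series}
C_{IJ}=\sum_{p\ge0}2^{-p}D^{p+1}(E/h)D'^{\,p}.
\end{equation}

\emph{Nested bases.} For each arc of level $L$, take a thin QR factorization $G_{I_{L,s}}=W_{L,s}R_{L,s}$. If the arc has fewer than $r$ rows, pad the factors with zeros so that $R_{L,s}$ is $r\times r$. For $\ell=L-1,\dots,2$, take thin QR factorizations
\[
\binom{R_{\ell+1,2s}}{R_{\ell+1,2s+1}}=W_{\ell,s}R_{\ell,s},
\]
where $W_{\ell,s}$ is a $2r\times r$ isometry. Let $W_\ell=\bigoplus_sW_{\ell,s}$, which is an $r$-thin contraction. By induction, $W_L\cdots W_\ell=\bigoplus_sQ_{\ell,s}$ with
\[
G_{I_{\ell,s}}=Q_{\ell,s}R_{\ell,s},\qquad R_{\ell,s}^\dagger R_{\ell,s}=G_{I_{\ell,s}}^\dagger G_{I_{\ell,s}} .
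\]
Define $W'_\ell$, $Q'_{\ell,t}$ and $R'_{\ell,t}$ from $H$ in the same way. With $s=t+\delta$ we get
\[
E=Q_{\ell,s}\big(R_{\ell,s}R'^\dagger_{\ell,t}\big)Q'^\dagger_{\ell,t},\qquad\|R_{\ell,s}R'^\dagger_{\ell,t}\|=\|E\|,
\]
where the norms agree because the Gram matrices do.

Let $\Gamma_{\ell\delta}$ have the block $R_{\ell,t+\delta}R'^\dagger_{\ell,t}/(4h\mu)$ in position $(t+\delta,t)$ whenever that pair is admissible, and zeros elsewhere. By Eq.~\eqref{eq:E} it is an $r$-thin contraction. Summing Eq.~\eqref{eq:series} over all admissible pairs gives Eq.~\eqref{eq:dec}.

The matrices $S_\delta,W_L,W'_L$ have size at most $2n$. The other thin matrices of level $\ell$ have size at most $2^{\ell+1}r$. Hence the sizes sum to $O(n)$. \hfill$\square$

\section{Proofs for the QRAM model}\label{app:be}

\subsection{Proof of Lemma \ref{lem:thin}}

Let $S$ be the contraction, padded to $N\times N$. By adding singletons with empty row sets, we may assume that the $J_t$ partition the columns. The matrix $I-S^\dagger S$ is positive semidefinite and block diagonal on these sets. Write it as $S'^\dagger S'$ with $S'$ block diagonal in the same way. Then $V=\binom S{S'}$ is an isometry. For $j\in J_t$, its column $v_j$ is a unit vector supported on $\hat I_t=I_t\cup(N+J_t)$. The sets $\hat I_t$ are disjoint.

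Store a state preparation table for every $v_j$, indexed by position within $\hat I_t$. This takes $O(\sum_t|J_t||\hat I_t|)=O(Nr)$ words. Another $O(N)$ words convert, in both directions, between an index and its block label and position. The factorizations take $O(Nr^2)$ operations.

Let $\nu=O(\sqrt r)$ be the least odd integer with $\gamma:=\sin\frac\pi{2\nu}\le1/\sqrt r$. With an extra basis state $\ket*$, put
\[
\ket{u_t}=\gamma\sum_{j\in J_t}\ket j+\sqrt{1-\gamma^2|J_t|}\,\ket* .
\]
Consider the maps $U_1:\ket j\ket0\mapsto\ket j\ket{v_j}$ and $U_2:\ket0\ket i\mapsto\ket{u_t}\ket i$ for $i\in\hat I_t$. If $i$ lies in no $\hat I_t$, let $U_2$ prepare $\ket*$. Both maps take $\polylog(N/\epsilon)$ gates at precision $O(\epsilon/\nu)$, and
\[
\bra{0,i}U_2^\dagger U_1\ket{j,0}=\gamma V_{ij}\qquad\text{for all }i,j .
\]
After a swap of the two registers, Lemma~\ref{lem:oaa} implements $V$ with $\nu$ uses of this circuit. The upper block of $V$ is $S$. \hfill$\square$

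\subsection{Proof of Theorem \ref{thm:be}}

Round $r$ up to a power of two. We first encode an arbitrary $r$-Cauchy-like $C\in\mathbb C^{m\times n}$ with $m\le2n$ and $\|C\|\le\mu$, with scaling factor $32\mu\log n$.

If $r>n/4$, then $C/\mu$ is $4r$-thin and Lemma~\ref{lem:thin} suffices. Otherwise truncate Eq.~\eqref{eq:dec} to $p<P$. The error is at most $32\mu L2^{-P}$, so $P=O(\log(1/\epsilon))$ is enough.

Encode each thin factor by Lemma~\ref{lem:thin}, with error a small multiple of $\epsilon/L$. Each factor is stored once, so the tables have $O(nr)$ words in total. To encode a power of a diagonal factor, compute its entry from Eq.~\eqref{eq:D} and perform a controlled rotation and phase shift. This needs only each $\xi_i$ and the label of its arc at level $L$, which take $O(n)$ words.

There are $O(LP)$ products, each of $O(L)$ factors with scaling factor one. Their linear combination has scaling factor at most $3\mu+32\mu(L-1)\le32\mu\log n$. It uses $O(\sqrt r\polylog(n/\epsilon))$ gates and $\polylog(n/\epsilon)$ ancillas.

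(i) Apply this construction to $C=F^\dagger MF'$, and multiply by $F$ and $F'^\dagger$. Computing $G$ and $H$ and sorting the nodes takes $O(nr\log n)$ operations. Each of the $O(nr)$ entries of the $S_\delta$ follows from $C_{ij}=(GH^\dagger)_{ij}/(\xi_i-\zeta_j)$ in $O(r)$ operations. The QR factorizations, the $\Gamma_{\ell\delta}$ and the tables of Lemma~\ref{lem:thin} take $O(nr^2)$ operations.

(ii) Apply Lemma~\ref{lem:dil} to $C=F^\dagger MF'/\|M\|$. The isometry $V$, its nodes and its generators are found in $O(n^3)$ operations. Let $\nu=O(\log n)$ be the least odd integer with $1/\sin\frac\pi{2\nu}\ge32\log n$. The construction above, with $m=2n$ and $\mu=1$, gives a unitary with a block within a small multiple of $\epsilon/\nu$ of $\sin(\frac\pi{2\nu})V$. Lemma~\ref{lem:oaa} turns it into a unitary with a block within $\epsilon$ of $V$. Treat the qubit that separates $C$ from $C'$ as an ancilla, and multiply by $F$ and $F'^\dagger$. The resulting block is within $\epsilon$ of $M/\|M\|$. \hfill$\square$

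\subsection{Proof of Corollary \ref{cor:qram}}

(i) Theorem~\ref{thm:be}(i) with $\mu=1$ gives an exact block-encoding of a matrix within $c\epsilon/\kappa$ of $M$, for any chosen constant $c>0$. This perturbation moves the normalized solution by $O(c\epsilon)$. Apply Lemma~\ref{lem:solver} with $\kappa'=O(\kappa\log n)$.

(ii) Let $E=AM-MZ_{-1}$ and $B=(M^{-1})^\dagger$. Then $M^{-1}A-Z_{-1}M^{-1}=M^{-1}EM^{-1}$. Take adjoints, then multiply by $A$ on the left and by $Z_{-1}$ on the right. This gives
\[
AB-BZ_{-1}=-ABE^\dagger BZ_{-1},
\]
so $B$ has displacement rank at most $r$. Apply Theorem~\ref{thm:be}(ii) to $B$ with relative error $c\epsilon/\kappa$. The inverse circuit encodes $M^{-1}$ with scaling factor $\|M^{-1}\|$. On $\ket b$ its success amplitude is $\Theta(1/\kappa_b)$, and amplitude amplification \cite{BHMT} completes the proof. \hfill$\square$

\section{Proofs for the black-box algorithm}\label{app:upper}

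\subsection{Proof of Lemma \ref{lem:solver}}

Run the solver of Ref.~\cite{Costa} with constant error and ignore its failure flag. With $O(\kappa')$ calls, this gives a state $\sigma_0$ with $\bra x\sigma_0\ket x\ge1/4$.

We refine it by the filtering method of Refs.~\cite{LT,Dalzell}. The matrix $B'=(I-\ket b\bra b)B$ has a block-encoding that makes $O(1)$ calls. Its kernel is spanned by $\ket x$. By interlacing, its other singular values lie in $[1/\kappa',1]$. For the least odd $\nu\ge2\kappa'$, consider the even polynomial $f(y)=\sin(\nu\arcsin y)/(\nu y)$. It satisfies $f(0)=1$, $|f|\le1$ on $[-1,1]$, and $|f|\le1/2$ on $[1/\kappa',1]$. Singular value transformation \cite{GSLW} gives, with $O(\kappa')$ calls, a test whose accepting operator is $f(\sqrt{B'^\dagger B'})$.

Start from $\sigma_0$. In each round apply the test, and on rejection replace the state by a fresh $\sigma_0$. Let $\eta$ be the weight of the state orthogonal to $\ket x$ before a round. The accepted part has orthogonal weight $\eta_1\le\eta/4$, and the rejection probability is $\eta-\eta_1$. The new orthogonal weight is therefore at most $\eta_1+\frac34(\eta-\eta_1)\le\frac{13}{16}\eta$. After $O(\log(1/\epsilon))$ rounds $\eta\le\epsilon^2$, and the trace distance from $\ket x$ is at most $\sqrt\eta\le\epsilon$. \hfill$\square$

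\subsection{Proof of Lemma \ref{lem:prep}}

Call $j$ heavy if $|w_j|>\chi/k$. There are fewer than $k$ heavy indices, and the following known procedure finds all of them \cite{deWolf}. For $i=k,k-1,\dots,1$, run the exact Grover search \cite{BHMT} designed for $i$ solutions, marking the heavy indices not yet recorded. Record the outcome and its value if it is heavy. Before step $i$ at most $i$ heavy indices remain, and if exactly $i$ remain then one is found with certainty. The cost is $\sum_{i\le k}O(\sqrt{m/i})=O(\sqrt{mk})$.

Put $e_j=|w_j|$ for heavy $j$ and $e_j=\chi/k$ otherwise. These numbers are now known. They satisfy $e_j\ge|w_j|$ and $\|e\|_1\le\chi(1+m/k)$. Let $\nu=O(\sqrt{m/k})$ be the least odd integer with
\[
\Lambda:=\chi/\sin^2\tfrac\pi{2\nu}\ge\chi(1+m/k).
\]
Prepare $\sum_j\sqrt{e_j/\|e\|_1}\ket j$, which needs no queries. With two queries, rotate a flag so that its $\ket0$ amplitude is $\sqrt{\|e\|_1|w_j|/(\Lambda e_j)}\le1$. The component with flag $0$ is $\sum_j\sqrt{|w_j|/\Lambda}\ket j$. Its norm is $\sin\theta=\sqrt{\|w\|_1/\Lambda}$, where $0<\theta\le\frac\pi{2\nu}$.

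Now $(\nu-1)/2$ rounds of amplitude amplification multiply this component by
\[
\frac{\sin\nu\theta}{\sin\theta}=1+2\sum_{l=1}^{(\nu-1)/2}\cos2l\theta .
\]
The right side is decreasing on $(0,\frac\pi{2\nu}]$, so it is at least $1/\sin\frac\pi{2\nu}$. Hence $\beta\ge1/(\sqrt\Lambda\sin\frac\pi{2\nu})=1/\sqrt\chi$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:upper}}

Let $k=\lceil\chi K\rceil$. If $k>n$, read all of $T$ with $2n-1$ queries, and likewise $b$ if it is given by a black box. Lemma~\ref{lem:solver} then needs no further queries.

Otherwise write Eq.~\eqref{eq:lcu} as $T=\sum_jw_jU_j$ with $m=2n-1$ terms. A query to $w$ costs $O(1)$ queries to $T$. So does the unitary
\[
\mathrm{SEL}=\sum_je^{i\arg w_j}\ket j\bra j\otimes U_j,
\]
whose controlled shifts take $\polylog n$ gates \cite{Wan}. Run the setup of Lemma~\ref{lem:prep} once. Let $V_1$ and $V_2$ be two copies of the resulting unitary, with the same index register and different flag qubits. In $V_2^\dagger\,\mathrm{SEL}\,V_1$ the two failure branches carry different flags, so neither contributes to the encoded block. That block is exactly $\beta^2T$.

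Since $\|(\beta^2T)^{-1}\|\le\chi\kappa$, Lemma~\ref{lem:solver} solves the system with $O(k)$ calls. The total number of queries is
\[
O(\sqrt{nk})+O(k)\cdot O(\sqrt{n/k})=O(\sqrt{n\chi K}).
\]
If $b$ is a unit vector given by a black box, apply Lemma~\ref{lem:prep} to $(|b_j|^2)_j$ with bound $1$ and the same $k$, and then restore the phases. This prepares $\ket b$ exactly, within the same budget.

For the gate count, keep the heavy indices in a balanced search tree that also stores partial sums of the $|w_j|$. Membership tests and sums of $e_j$ over intervals then cost polylogarithmically many gates. So does the preparation of $\sum_j\sqrt{e_j/\|e\|_1}\ket j$ \cite{GR}. Performing all rotations to precision $(\epsilon/n)^{O(1)}$ changes the output by $O(\epsilon)$, which we absorb by rescaling $\epsilon$. \hfill$\square$

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We use the polynomial method \cite{BBCMW}. Applied to a suitable circulant matrix, a solver approximates a rational function of the Hamming weight of a hidden string. We first bound the degree of such an approximation. The damping in Step~1 is in the spirit of Refs.~\cite{Paturi,NW}.

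\subsection{A degree bound}

\begin{lemma}\label{lem:poly}
Let $s,k,m$ be integers with $s\ge3$ and $32s\le k\le m/2$. Let $q$ be a real polynomial of degree $d$ with $|q|\le1$ on $\{0,\dots,m\}$ and
\[
\Big|q(k+u)-\frac{s^2}{u^2+2s^2}\Big|\le e^{-4s}\qquad\text{for }u=-s,\dots,s .
\]
Then $d>\sqrt{mk}/200$.
\end{lemma}
\begin{proof}
Suppose that $d\le\sqrt{mk}/200$.

\emph{Step 1: $|q|\le2$ on $\mathcal J=[k/2,m-k/2]$.} Define $\varphi\in(0,\pi/6]$ by $m\sin^2\varphi=k/2$, and put $P(\theta)=q(m\sin^2\theta)$. Let $B=\max_{\mathcal J}|q|>0$. Then $B=|P(\theta_*)|$ for some $\theta_*\in[\varphi,\frac\pi2-\varphi]$. By the extremal property of Chebyshev polynomials, for all real $\theta$,
\[
|P(\theta)|\le B(\sec2\varphi+\tan2\varphi)^d\le Be^{4d\varphi}.
\]
Let $l=\lceil4d\varphi\rceil+1$ and $\operatorname{sinc}y=(\sin y)/y$, and set
\[
\Psi(\theta)=P(\theta)\operatorname{sinc}^l\big(2e(\theta-\theta_*)/\varphi\big).
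\]
This is an entire function of exponential type at most $2d+2el/\varphi\le\sigma:=24d+11/\varphi$. We have $|\Psi(\theta_*)|=B$, and $|\Psi(\theta)|\le B/e$ for real $\theta$ with $|\theta-\theta_*|\ge\varphi/2$. So the maximum $\|\Psi\|_\infty$ over the real line is attained at a point $\theta_1\in[\frac\varphi2,\frac\pi2-\frac\varphi2]$.

On this interval $m\sin^2\theta$ takes the integer value $k$, and its derivative is at least $m\sin\varphi=\sqrt{mk/2}$. Hence it takes an integer value at some $\theta_2$ with $|\theta_1-\theta_2|\le\sqrt{2/(mk)}$. At that point $|\Psi(\theta_2)|\le1$. Bernstein's inequality $\|\Psi'\|_\infty\le\sigma\|\Psi\|_\infty$ \cite{Boas}, together with $\varphi\ge\sqrt{k/(2m)}$ and $k\ge96$, gives
\[
\|\Psi\|_\infty\le1+\Big(\frac{24\sqrt2}{200}+\frac{22}k\Big)\|\Psi\|_\infty\le1+\tfrac12\|\Psi\|_\infty .
\]
Thus $B\le\|\Psi\|_\infty\le2$.

\emph{Step 2: $|q(k+u)|\le2e^{s/4}$ for complex $|u|\le8s$.} Write $\mathcal J=[a_1,a_2]$. The Bernstein--Walsh inequality \cite{Ransford} gives $|q(y)|\le2e^{d\mathcal G(y)}$ for complex $y$. Here the Green function $\mathcal G$ vanishes on $\mathcal J$, and its gradient has modulus $|(y-a_1)(y-a_2)|^{-1/2}$. For $y=k+u$ with $|u|\le8s\le k/4$, we have $\operatorname{Re}y-a_1\ge k/4$ and $a_2-\operatorname{Re}y\ge m/8$. Integrating along the vertical segment from $\operatorname{Re}y$ to $y$ gives
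\[
d\,\mathcal G(y)\le8sd\sqrt{32/(mk)}\le s/4 .
\]

\emph{Step 3: evaluation at the pole.} Put $g(u)=(2+u^2/s^2)q(k+u)-1$ and $u_0=i\sqrt2s$, so that $g(u_0)=-1$. At the nodes $v=-s,\dots,s$ we have $|g(v)|\le3e^{-4s}$ and $|u_0-v|\le\sqrt3s$. On the circle $|u|=8s$, Step~2 gives $|g(u)|\le133e^{s/4}$.

Let $g_1$ be the polynomial of degree at most $2s$ that interpolates $g$ at the nodes. By Lagrange's formula and $(2s)!\ge(2s/e)^{2s}$,
\[
|g_1(u_0)|\le3e^{-4s}\sum_{v=-s}^s\frac{(3s^2)^s}{(s+v)!\,(s-v)!}=3e^{-4s}\frac{(12s^2)^s}{(2s)!}\le3\Big(\frac3{e^2}\Big)^s<\frac14 .
\]
By Hermite's remainder formula on the circle $|u|=8s$,
\[
|g(u_0)-g_1(u_0)|\le\frac8{8-\sqrt2}\cdot133e^{s/4}\Big(\frac{\sqrt3}7\Big)^{2s+1}\le41\cdot12^{-s}<\frac14 .
\]
Together these contradict $|g(u_0)|=1$.
\end{proof}

\subsection{The hard circulant systems}

Set
\[
m=\frac n2,\qquad s=\min\Big\{\Big\lfloor\frac14\ln\frac1{2\epsilon}\Big\rfloor,\frac n{128}\Big\},\qquad\rho=\kappa s,
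\]
\[
k=\Big\lfloor\min\Big\{\frac m2,\ \frac{\chi\rho}4,\ \max\Big\{\frac\rho4,\frac{\rho^2}{16\ln(2n/\epsilon)}\Big\}\Big\}\Big\rfloor .
\]
The hypotheses of the theorem give $s\ge3$, $32s\le k\le m/2$ and $2\epsilon\le e^{-4s}$. For $z\in\{0,1\}^m$ define
\[
B_z=\frac14\sum_{j=0}^{m-1}\Big(z_j-\frac km\Big)\big(Z_1^{2j}+Z_1^{2j+1}+Z_1^{-2j}+Z_1^{-2j-1}\big),\qquad T_z=\frac{isI+B_z}\rho .
\]
The matrix $T_z$ is circulant, and each of its entries depends on at most two bits of $z$.

\emph{The promise.} Let $z$ have Hamming weight $k+u$ with $|u|\le s$. Since $B_z$ is Hermitian, $\|T_z^{-1}\|\le\rho/s=\kappa$. Moreover,
\[
\|T_z\|\le\chi(T_z)\le\frac{s+(k+u)+k}\rho\le\frac{4k}\rho\le\chi .
\]
If $k\le\rho/4$, this also shows that $\|T_z\|\le1$.

Otherwise $k\le\rho^2/(16\ln(2n/\epsilon))$, and we take $z$ uniformly at random among the strings of weight $k+u$. The eigenvalues of $B_z$ are
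\begin{equation}\label{eq:eig}
\lambda(\omega)=\sum_j\Big(z_j-\frac km\Big)\operatorname{Re}\frac{\omega^{2j}(1+\omega)}2,\qquad\omega^n=1 .
\end{equation}
Up to a constant shift, each is a sum of $k+u\le2k$ numbers in $[-1,1]$ sampled without replacement. Its mean has modulus at most $s$. By Hoeffding's inequality \cite{Hoeffding}, it deviates from its mean by $\rho/2$ or more with probability at most $2e^{-\rho^2/(16k)}\le\epsilon/n$. So with probability at least $1-\epsilon$ we have $\|T_z\|\le(2s+\rho/2)/\rho\le1$.

In both cases, Eq.~\eqref{eq:promise} holds for all but an $\epsilon$ fraction of the strings of weight $k+u$.

\emph{The reduction.} Let $\ket{f_\pm}=n^{-1/2}\sum_j(\pm1)^j\ket j$ and $\ket b=(\ket{f_+}+\ket{f_-})/\sqrt2$. By Eq.~\eqref{eq:eig}, $B_z\ket{f_+}=u\ket{f_+}$ and $B_z\ket{f_-}=0$. Therefore
\[
\ket x\propto\frac{\ket{f_+}}{u+is}+\frac{\ket{f_-}}{is},\qquad|\langle f_+|x\rangle|^2=\frac{s^2}{u^2+2s^2}.
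\]
Run a solver that makes $Q$ queries on $T_z$, and test whether its output is $\ket{f_+}$. The acceptance probability is a polynomial in $z$ of degree at most $4Q$, with values in $[0,1]$ for all $z\in\{0,1\}^m$. Its average over the strings of a given weight is a polynomial $q$ in that weight, also of degree at most $4Q$ \cite{BBCMW}.

For $|u|\le s$, the value $q(k+u)$ is within $2\epsilon\le e^{-4s}$ of $s^2/(u^2+2s^2)$. One $\epsilon$ is the error of the solver, and the other accounts for the strings outside the promise. Lemma~\ref{lem:poly} now gives $Q>\sqrt{mk}/800$.

If $s=n/128$, then $k=n/4$ and $Q=\Omega(n)$. Otherwise $\rho=\Theta(K)$ and $k=\Theta(\min\{n,\chi'K\})$, so $Q=\Omega(\min\{n,\sqrt{n\chi'K}\})$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{HHL} A. W. Harrow, A. Hassidim, and S. Lloyd, Phys. Rev. Lett. \textbf{103}, 150502 (2009).
\bibitem{GSLW} A. Gily\'en, Y. Su, G. H. Low, and N. Wiebe, in \emph{Proc. STOC} (2019), p. 193; arXiv:1806.01838.
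\bibitem{CGJ} S. Chakraborty, A. Gily\'en, and S. Jeffery, in \emph{Proc. ICALP} (2019).
\bibitem{Costa} P. C. S. Costa, D. An, Y. R. Sanders, Y. Su, R. Babbush, and D. W. Berry, PRX Quantum \textbf{3}, 040303 (2022).
\bibitem{KS} T. Kailath and A. H. Sayed, SIAM Rev. \textbf{37}, 297 (1995).
\bibitem{Pan} V. Y. Pan, \emph{Structured Matrices and Polynomials} (Birkh\"auser, 2001).
\bibitem{MW} A. Mahasinghe and J. B. Wang, J. Phys. A \textbf{49}, 275301 (2016).
\bibitem{ZW} S. S. Zhou and J. B. Wang, R. Soc. Open Sci. \textbf{4}, 160906 (2017).
\bibitem{Wan18} L.-C. Wan, C.-H. Yu, S.-J. Pan, F. Gao, Q.-Y. Wen, and S.-J. Qin, Phys. Rev. A \textbf{97}, 062322 (2018).
\bibitem{Wan} L.-C. Wan, C.-H. Yu, S.-J. Pan, S.-J. Qin, F. Gao, and Q.-Y. Wen, Block-encoding based quantum algorithm for linear systems with displacement structures, arXiv:1912.12212.
\bibitem{SCC} C. S\"underhauf, E. Campbell, and J. Camps, Quantum \textbf{8}, 1226 (2024).
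\bibitem{NKL} Q. T. Nguyen, B. T. Kiani, and S. Lloyd, Quantum \textbf{6}, 876 (2022).
\bibitem{TL} K. Tang and J. Lai, arXiv:2602.09745.
\bibitem{AKY} J. Aftab, Y. Khoo, and H. Yang, arXiv:2602.13472.
\bibitem{GK} C. Guan and A. Katiyar, arXiv:2609.40277.
\bibitem{BHK} C. Bravo-Prieto, A. W. Harrow, and R. Kothari, arXiv:2609.35660.
\bibitem{BRSL} D. W. Berry, A. Rawat, S. Simon, and G. H. Low, arXiv:2610.02939.
\bibitem{Low} G. H. Low, in \emph{Proc. STOC} (2019), p. 491.
\bibitem{Patel} D. Patel, arXiv:2609.22445.
\bibitem{Hamoudi} Y. Hamoudi, Phys. Rev. A \textbf{105}, 062440 (2022); arXiv:2207.11014.
\bibitem{GR} L. Grover and T. Rudolph, arXiv:quant-ph/0208112.
\bibitem{KP} I. Kerenidis and A. Prakash, in \emph{Proc. ITCS} (2017), p. 49:1.
\bibitem{GKO} I. Gohberg, T. Kailath, and V. Olshevsky, Math. Comp. \textbf{64}, 1557 (1995).
\bibitem{FMM} L. Greengard and V. Rokhlin, J. Comput. Phys. \textbf{73}, 325 (1987).
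\bibitem{MRT} P. G. Martinsson, V. Rokhlin, and M. Tygert, Comput. Math. Appl. \textbf{50}, 741 (2005).
\bibitem{CGSXZ} S. Chandrasekaran, M. Gu, X. Sun, J. Xia, and J. Zhu, SIAM J. Matrix Anal. Appl. \textbf{29}, 1247 (2007).
\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces} (AMS, 2002).
\bibitem{Rosenthal} G. Rosenthal, arXiv:2111.07992.
\bibitem{BT} M. Bakonyi and D. Timotin, Bull. London Math. Soc. \textbf{33}, 599 (2001).
\bibitem{OpenAI} OpenAI, Polynomial-time unitary synthesis from a Boolean oracle, preprint, github.com/openai/math (2026).
\bibitem{Synth} Linear-query unitary synthesis with a classically computable Boolean oracle, arXiv:2612.20543.
\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp, Contemp. Math. \textbf{305}, 53 (2002).
\bibitem{LT} L. Lin and Y. Tong, Quantum \textbf{4}, 361 (2020).
\bibitem{Dalzell} A. M. Dalzell, arXiv:2406.12086.
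\bibitem{deWolf} R. de Wolf, Quantum Inf. Comput. \textbf{8}, 943 (2008).
\bibitem{BBCMW} R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf, J. ACM \textbf{48}, 778 (2001).
\bibitem{Paturi} R. Paturi, in \emph{Proc. STOC} (1992), p. 468.
\bibitem{NW} A. Nayak and F. Wu, in \emph{Proc. STOC} (1999), p. 384.
\bibitem{Boas} R. P. Boas, \emph{Entire Functions} (Academic Press, 1954).
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\bibitem{Hoeffding} W. Hoeffding, J. Amer. Statist. Assoc. \textbf{58}, 13 (1963).
\end{thebibliography}

\end{document}
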